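# Sign-changing solutions of quasilinear elliptic equations with natural growth: a stronger existence theorem and the exact spectral condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degiovanni and Pluda obtained a positive, a negative and a sign-changing solution of a non-variational equation with natural growth, when the linearization at zero is invertible and has even Morse index k ≥ 2. We extend their theorem to more general operators and barriers, drop differentiability at zero, and locate the sign-changing solution between any negative and any positive solution. We then determine exactly which linearizations force a sign-changing solution of their equation. In dimension one, the condition is λ₂ < 0. In dimension n ≥ 2, their parity and nonresonance conditions are necessary on every domain. The number three is also optimal.

## 1. Known and new results

Let Ω ⊂ ℝⁿ be bounded, connected and open. No boundary regularity is assumed. Solutions and test functions of nonlinear problems belong to $H^1_0\cap L^\infty$. Consider

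$$-\operatorname{div}(A(x,u)\nabla u)+B(x,u)|\nabla u|^2=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{P}$$

where $A,B,g$ are Carathéodory functions such that:

* **(h1)** For each $R$ there are $\nu,\beta>0$ with $\nu\le A\le\beta$, $|B|\le\beta$ and $|g|\le\beta|s|$ for $|s|\le R$.
* **(h2)** $g(x,\underline M)\ge0\ge g(x,\overline M)$ for some constants $\underline M<0<\overline M$.
* **(h3)** $g(x,\cdot)$ is differentiable at $0$ for a.e. $x$.

We call $(a_0,c_0)=(A(\cdot,0),D_sg(\cdot,0))$ the *linearization*. Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\operatorname{div}(a_0\nabla)-c_0$.

### Previous results

Degiovanni and Pluda [6, Theorem 1.1] proved that (P) has a negative, a positive and a sign-changing solution if (h1)–(h3) hold and

$$\lambda_k<0<\lambda_{k+1}\quad\text{for some even }k\ge2. \tag{E}$$

To my knowledge this is the best multiplicity result for (P). Degiovanni and Marzocchi [5] later treated general operators and nonconstant sub- and supersolutions. They obtain one solution, which here could be zero.

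More is known for semilinear equations, which are variational. There $\lambda_2<0$ gives three nontrivial solutions (Struwe [12], Ambrosetti–Lupo [1]). For $C^1$ nonlinearities, $\lambda_k<0<\lambda_{k+1}$ with any $k\ge2$ gives four (Hofer [8]). Dancer and Du [4] found sign-changing solutions for nonlinearities that jump at zero.

### A stronger existence theorem

Put $\varrho(\xi)=|\xi|+|\xi|^2$. Consider the Dirichlet problem with Carathéodory data

$$-\operatorname{div}\mathcal A(x,u,\nabla u)+\mathcal B(x,u,\nabla u)=g(x,u). \tag{Q}$$

* **(G1)** For each $R$ there are $\nu,\beta>0$ such that, for $|s|\le R$,
$$(\mathcal A(x,s,\xi)-\mathcal A(x,s,\xi'))\cdot(\xi-\xi')\ge\nu|\xi-\xi'|^2,\quad |\mathcal A|\le\beta|\xi|,\quad|\mathcal B|\le\beta\varrho(\xi),\quad|g|\le\beta|s|.$$
* **(G2)** For a.e. $x$, as $(s,\xi)\to0$, we have $\mathcal A=A_0(x)\xi+o(|s|+|\xi|)$ and $\mathcal B=b_0(x)\cdot\xi+o(|s|+|\xi|)$.

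The matrix $A_0$ need not be symmetric. Set $\mathcal L=-\operatorname{div}(A_0\nabla)+b_0\cdot\nabla$ and

$$\underline c_\pm(x)=\liminf_{s\to0^\pm}\frac{g(x,s)}s,\qquad \overline c_\pm(x)=\limsup_{s\to0^\pm}\frac{g(x,s)}s .$$

Let $\mathcal C$ be the convex set of measurable pairs $(c_+,c_-)$ with $\underline c_\pm\le c_\pm\le\overline c_\pm$.

* **(G3)** Each of $\mathcal L-\underline c_+$ and $\mathcal L-\underline c_-$ has a negative real eigenvalue.
* **(G4)** For every pair in $\mathcal C$, the equation $\mathcal Lz=c_+z^+-c_-z^-$ has only the zero solution in $H^1_0$, and its degree $d$ is not $-1$.

Here $d$ is the Leray–Schauder degree on the unit ball of
$$z\mapsto z-(-\operatorname{div}A_0\nabla)^{-1}(c_+z^+-c_-z^--b_0\cdot\nabla z).$$
By convexity it does not depend on the pair. If $c_+=c_-=c$, the Leray–Schauder formula gives $d=(-1)^k$, where $k$ is the total algebraic multiplicity of the negative real eigenvalues of $\mathcal L-c$.

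**Theorem A.** *Assume (G1)–(G3). Let $\underline u\le0$ be a subsolution and $\overline u\ge0$ a supersolution of (Q), both in $H^1\cap L^\infty$ and neither identically zero. Then $[\underline u,\overline u]$ contains a negative and a positive solution. If (G4) holds, it also contains a sign-changing solution. In particular, a sign-changing solution then lies between any negative and any positive solution.*

Bounded solutions are locally Hölder continuous [10, Ch. 4]. Here are three special cases.

1. Under (h1)–(h3) and (E), take $\underline u=\underline M$ and $\overline u=\overline M$. Then $d=1$, and we recover [6, Theorem 1.1] with the three solutions now ordered.
2. Hypothesis (h3) can be dropped. Let $\mathcal L$ be symmetric and $c'\le\underline c_\pm\le\overline c_\pm\le c''$. It suffices that $\lambda_k(\mathcal L-c')<0<\lambda_{k+1}(\mathcal L-c'')$ for an even $k\ge2$.
3. Some jumping nonlinearities need no parity condition. Let $\mathcal L=-\Delta$ and let $(\mu,e)$ be any Dirichlet eigenpair other than the first. Suppose $g$ has one-sided derivatives $\mu\pm\varepsilon e$ at $0^\pm$. Then (G3) holds for small $\varepsilon>0$. Testing $-\Delta z=\mu z+\varepsilon e|z|+\sigma e$, $\sigma\ge0$, with $e$ forces $z=0$ and $\sigma=0$. So (G4) holds with $d=0$.

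### The exact spectral condition for (P)

**Theorem B.** *Let $n=1$ and assume (h1)–(h3). For each $j$ with $\lambda_j<0$, (P) has at least two solutions with exactly $j-1$ interior zeros, each a change of sign.*

**Theorem C.** *Let $n\ge2$ and $a_0,c_0\in L^\infty$, with $\operatorname{ess\,inf}a_0>0$. Suppose that $\lambda_1<0$ and that (E) fails. Then some problem (P) satisfying (h1)–(h3) has linearization $(a_0,c_0)$ and exactly two nontrivial solutions, $U>0$ and $-U$. If $a_0,c_0$ are smooth and no $\lambda_j$ is zero, $A,B,g$ can be chosen smooth.*

For example, take $\Omega=(0,\pi)^2$, $a_0=1$ and $c_0=6$, so that $\lambda_3<0<\lambda_4$. Theorem C gives a smooth problem with this linearization and no sign-changing solution. Thus the semilinear three-solution theorem does not extend to (P).

**Corollary.** *Fix $(a_0,c_0)$. Every problem (P) satisfying (h1)–(h3) with this linearization has a sign-changing solution if and only if either $n=1$ and $\lambda_2<0$, or $n\ge2$ and (E) holds.*

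This follows from Theorems A–C and Lemma 3(a) below. Hofer's fourth solution does not survive either.

**Theorem D.** *On every Ω with $n\ge2$ there is a smooth problem (P) satisfying (h1)–(h3), with $A\equiv1$ and $\lambda_2<0<\lambda_3$, that has exactly three nontrivial solutions.*

Theorem B is of classical Sturm–Liouville type and is included to complete the classification. The main new results are A, C and D.

## 2. Tools

Write $[r]_h=\max\{-h,\min\{r,h\}\}$. We use the strong maximum principle in the following form.

**(SMP)** Let $0\le u\in H^1\cap L^\infty$ with $u\not\equiv0$. Suppose $-\operatorname{div}F\ge-C(u+\varrho(\nabla u))$, where $F\cdot\nabla u\ge\nu|\nabla u|^2$ and $|F|\le C|\nabla u|$. Then $u$ has a positive lower bound on each compact subset of Ω.

Indeed, for large $\mu$ the function $1-e^{-\mu u}$ is a supersolution of a linear equation with bounded coefficients. The weak Harnack inequality [7, Theorem 8.18] then applies.

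**Lemma 1.** *Let $w\in H^1_0$ with $0\le w\le R$, and let $F\in L^2$ satisfy $F\cdot\nabla w\ge\nu|\nabla w|^2$. Let $\alpha,t\ge0$. Suppose*
$$\int F\cdot\nabla v\le\int(\beta\varrho(\nabla w)+\alpha w+t)v$$
*for all $0\le v\in H^1_0\cap L^\infty$ that vanish where $w=0$. Then there are $C,\delta>0$, depending only on $\Omega,R,\nu,\beta,\alpha$, such that:*

*(a) $\|\nabla w\|_2\le C(\|w\|_2+t)$;*

*(b) if $t=0$ and $w\ne0$, then $|\{w>0\}|\ge\delta$;*

*(c) if $t=\alpha=0$, then $w=0$.*

*Proof.* For $k\ge0$ let $w_k=(w-k)^+$. Testing with $e^{\mu w_k}-1$, where $\mu\nu=\beta+1$, gives
$$\|\nabla w_k\|_2^2\le C\int(|\nabla w_k|+\alpha w+t)w_k .$$
The case $k=0$ gives (a). The Sobolev and Hölder inequalities give $\|v\|_{L^2(S)}\le C|S|^\theta\|\nabla v\|_2$ for some $\theta>0$, and (b) follows.

In case (c), suppose $\sup w>0$. For $k<\sup w$, $\nabla w_k$ vanishes a.e. outside $S_k=\{k<w<\sup w\}$. The same two inequalities bound $|S_k|$ away from zero, which is impossible as $k\uparrow\sup w$. ∎

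A *triple* $p=(a,b,c)$ consists of bounded measurable coefficients with $\operatorname{ess\,inf}a>0$. Put
$$L_p=-\operatorname{div}(a\nabla)+b\cdot\nabla-c.$$
The triple is *regular* if $L_p$ has trivial kernel in $H^1_0$. It is *symmetric* if $b=0$, and then its *Morse index* is the number of negative eigenvalues. *Smooth* coefficients are restrictions of smooth functions on ℝⁿ.

**Lemma 2.** *Let $p_i=(a_i,b_i,c_i)$ be uniformly bounded with $a_i\ge\nu>0$. Let $z_i\in H^1_0$ satisfy $L_{p_i}z_i=0$ and $\|z_i\|_2=1$. Then $(z_i)$ is bounded in $L^\infty$, and a subsequence converges weakly in $H^1_0$, in $L^2$ and locally uniformly to some $z\ne0$.*

*If $p=(a,b,c)$ is a triple such that, on $\{z\ne0\}$, $(a_i,b_i)\to(a,b)$ a.e. and $c_i\to c$ in the weak-star sense, then $L_pz=0$.*

*Proof.* The first assertion follows from the energy estimate and the De Giorgi–Moser estimates [7, Theorems 8.15 and 8.24].

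Testing with $[z_i]_\delta$ gives $\int_{\{|z_i|<\delta\}}|\nabla z_i|^2\le C\delta$. Also $|\{z=0,\ |z_i|\ge\delta\}|\to0$. Hence $\nabla z_i\to0$ in $L^1(\{z=0\})$. Since $\nabla z=0$ a.e. on that set, we can pass to the limit against smooth test functions. ∎

**Stability.** By Lemma 2, regularity along a compact $L^\infty$-continuous path survives perturbations that are uniformly small in measure and keep fixed bounds and ellipticity. The Morse index of a regular symmetric triple also survives such symmetric perturbations, because the segment to the perturbed triple is regular.

## 3. Proof of Theorem A

**Step 1: truncation.** Let $M$ bound $|\underline u|$ and $\overline u$. Put $R=M+1$ and take $\nu,\beta$ from (G1). By (SMP), $\underline u<0<\overline u$ a.e.

Put $Tu=\max\{\underline u,\min\{u,\overline u\}\}$. Fix a continuous $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-M,M]$ and to $0$ for $|s|\ge R$. For $m\in\{1,2,\dots,\infty\}$ define
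$$r_m(u)=g(x,Tu)-[\mathcal B(x,Tu,\nabla Tu)]_{\min\{m,\,2\beta\varrho(\nabla u)\}},$$
$$N_m(u)=\chi(u^+)\,r_m(u)^+-\chi(u^-)\,r_m(u)^-,\qquad Du=-\operatorname{div}\mathcal A(x,Tu,\nabla u).$$
Then
$$|N_m(u)|\le\beta|u|+2\beta\varrho(\nabla u). \tag{1}$$
We study
$$Du=N_m(u). \tag{2}$$
For $m=\infty$ and $\underline u\le u\le\overline u$, this is (Q).

For $h\in L^2$, the Minty–Browder theorem gives a unique solution $w=G(u,h)\in H^1_0$ of $-\operatorname{div}\mathcal A(x,Tu,\nabla w)=h$. If $w_i=G(u_i,h_i)$, then
$$\nu\|\nabla(w_i-w)\|_2\le\|h_i-h\|_{H^{-1}}+\|\mathcal A(x,Tu_i,\nabla w)-\mathcal A(x,Tu,\nabla w)\|_2 .$$
So $G$ turns weak convergence in $H^1_0\times L^2$ into strong convergence.

For finite $m$, the map $N_m:H^1_0\to L^2$ is continuous with bounded range. Hence (2) is a compact fixed point problem of total index $1$. The two homotopies below are compact for the same reason.

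**Step 2: blow-up at zero.** *Let $u_i=\tau_iz_i$ with $\tau_i\to0^+$ and $z_i\rightharpoonup z$ in $H^1_0$, and let $m_i$ be arbitrary. Then, along a subsequence and for some pair in $\mathcal C$,*
$$\tau_i^{-1}(Du_i-N_{m_i}(u_i))\to\mathcal Lz-c_+z^++c_-z^-\quad\text{in distributions.}$$

We may assume that $(u_i,\nabla u_i)\to0$ and $z_i\to z$ a.e. At almost every point, all truncations are then eventually inactive. By (G1), (G2) and (1), the two errors
$$\mathcal A(x,Tu_i,\nabla u_i)-A_0\nabla u_i,\qquad N_{m_i}(u_i)-g(x,Tu_i)+b_0\cdot\nabla u_i$$
are bounded by $\epsilon_i(x)(|u_i|+|\nabla u_i|)+C|\nabla u_i|^2$, where $\epsilon_i\to0$ boundedly a.e. So they are $o(\tau_i)$ in $L^1$.

Write $g(x,Tu_i)=q_iu_i$ with $|q_i|\le\beta$. By Fatou's lemma, a weak-star limit $q$ of $q_i$ satisfies $\underline c_\pm\le q\le\overline c_\pm$ on $\{\pm z>0\}$. The claim follows.

**Step 3: the positive solutions of (2) have index 1.** Fix $m<\infty$. Adapting an idea of [6], consider
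$$Du=N_m(u^+)+(1-t)N_m(-u^-)+t\chi(u),\qquad0\le t\le1 .$$
The solutions $(u,t)$ form a compact set Σ. Testing with $(\pm u-R)^+$ gives $|u|\le R$. Let $\Sigma_+$ be the part of Σ where $u\ge0$ and $u\ne0$. There $u>0$ a.e., by (SMP).

By Lemma 1(b), every solution with $u^-\ne0$ has $|\{u<0\}|\ge\delta$. Hence $\Sigma_+$ is open in Σ.

To see that it is closed, suppose $(u_i,t_i)\in\Sigma_+$ and $u_i\to0$. The equation gives $t_i\to0$. Put $\tau_i=\|u_i\|_2+t_i$. Lemma 1(a) and Step 2 give $z\ge0$ and $\sigma\ge0$ with
$$\mathcal Lz=c_+z+\sigma,\qquad\|z\|_2+\sigma=1 .$$
Thus $z\ne0$, and so $z>0$. By (G3) and the Krein–Rutman theorem, the adjoint of $\mathcal L-\underline c_+$ has an eigenfunction $\varphi\ge0$ with eigenvalue $\lambda<0$. Then
$$0\le\langle(\mathcal L-\underline c_+)z,\varphi\rangle=\lambda\int z\varphi<0, \tag{3}$$
a contradiction.

At $t=1$ zero is not a solution, and testing with $u^-$ shows that all solutions lie in $\Sigma_+$. Their total index is $1$. By homotopy invariance, the positive solutions of (2) form an isolated set of index $1$. The same holds for the negative solutions.

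**Step 4: the index of zero.** Assume (G4), keep $m$ fixed, and consider
$$(1-t)(Du-N_m(u))+t(\mathcal Lu-\underline c_+u^++\underline c_-u^-)=0 .$$
Since $|N_m(u)|\le C_m(|u|+|\nabla u|)$, solutions satisfy $\|\nabla u\|_2\le C\|u\|_2$. By Step 2, the convexity of $\mathcal C$ and (G4), some small ball contains no nonzero solution for any $t\in[0,1]$.

So zero is an isolated solution of (2) with index $d$. Since $1+1+d\ne1$, equation (2) has a sign-changing solution.

**Step 5: the limit $m\to\infty$.** Let $u_m$ solve (2), with the $u_m$ all positive, all negative, or (under (G4)) all sign-changing. By Lemma 1(a), we may assume $u_m\rightharpoonup u$ in $H^1_0$ and a.e. If $u=0$, Step 2 with $\tau_m=\|u_m\|_2$ contradicts (3) or (G4). So $u\ne0$.

Following Boccardo, Murat and Puel [3], put $v_m=u_m-u$ and test with $\sinh(\mu v_m)$. By (G1) and (1),
$$\int\big(\nu\mu\cosh(\mu v_m)-C|\sinh(\mu v_m)|\big)|\nabla v_m|^2\le o(1),$$
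with $C$ independent of $\mu$. Taking $\mu$ large gives $u_m\to u$ in $H^1_0$. Hence $N_m(u_m)\to N_\infty(u)$ in $L^1$, and $Du=N_\infty(u)$.

Let $w=(u-\overline u)^+\in H^1_0$. On $\{w>0\}$ we have $Tu=\overline u$ and $\varrho(\nabla\overline u)\le2\varrho(\nabla u)+2\varrho(\nabla w)$. Therefore, on this set,
$$N_\infty(u)\le r_\infty(u)\le g(x,\overline u)-\mathcal B(x,\overline u,\nabla\overline u)+2\beta\varrho(\nabla w).$$
Subtract the inequality for $\overline u$ and apply Lemma 1(c) with $F=\mathcal A(x,\overline u,\nabla u)-\mathcal A(x,\overline u,\nabla\overline u)$. This gives $u\le\overline u$. Similarly $u\ge\underline u$, so $u$ solves (Q).

If $u$ has one sign, that sign is strict by (SMP). If the $u_m$ change sign, Lemma 1(b) gives $|\{\pm u_m>0\}|\ge\delta$ for both signs. Then $u$ cannot have one strict sign, so it changes sign. ∎

We shall need one application.

**Lemma 3.** *Let $L$ be the operator of a symmetric triple. Let $\omega$ be continuous and even, zero on $[0,s_1]$, and strictly increasing to $\infty$ on $[s_1,\infty)$, where $s_1\ge0$. Consider $Lu+\omega(u)u=0$.*

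*(a) If $\lambda_2(L)>0$, or if $\lambda_2(L)=0=s_1$, no solution changes sign.*

*(b) If $\lambda_1(L)<0$, there is exactly one positive solution.*

*Proof.* (a) We have $\langle Lu^\pm,u^\pm\rangle=-\int\omega(u)(u^\pm)^2$. So a sign-changing solution forces $\lambda_2\le0$, with strict inequality if $s_1=0$.

(b) Existence follows from Theorem A. Let $U_1,U_2$ be positive solutions and put $w=U_1-U_2$. The operator $L+\omega(U_1)$ is nonnegative with kernel $\mathbb RU_1$, and
$$\langle(L+\omega(U_1))w,w\rangle=-\int U_2\,(\omega(U_1)-\omega(U_2))\,w\le0 .$$
Hence $w\in\mathbb RU_1$ and $\omega(U_1)=\omega(U_2)$. Since $\lambda_1<0$, we have $\omega(U_1)>0$ somewhere. There $U_1=U_2$, so $w=0$. ∎

## 4. Proof of Theorem B

For $s\notin[\underline M,\overline M]$, redefine $A,B,g$ by their values at the nearest endpoint. Then $q=g/s$, with $q(x,0)=c_0$, is a bounded Carathéodory function, and $q\le0$ outside that interval.

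Fix $m$. For $u\in H^1_0$ put $b_u=[B(x,u)u']_m$ and consider
$$-(A(x,u)w')'+b_uw'-q(x,u)w=\mu w,\qquad w\in H^1_0 .$$
Multiplication by $\exp(-\int b_u/A)$ makes this a regular Sturm–Liouville problem. Let $\mu(u)$ be its $j$-th eigenvalue, which is simple. Let $e(u)$ be the eigenfunction with $\|e(u)\|_\infty=1$ that is positive near the left endpoint. It has exactly $j-1$ interior zeros, all changes of sign.

The maps $\mu$ and $e:H^1_0\to H^1_0$ are continuous and bounded, and $A(x,u)e(u)'$ is bounded in $W^{1,\infty}$. Since $H^1_0$ embeds compactly in $C(\overline\Omega)$, the map $e$ is compact.

Fix $R>\max\{\overline M,-\underline M\}$. By Schauder's theorem, the map
$$(u,r)\mapsto\big(r\,e(u),\ \min\{R,(r-\mu(u))^+\}\big)$$
has a fixed point in $H^1_0\times[0,R]$. Since $\mu(0)=\lambda_j<0$, we have $r>0$, and hence $\mu(u)\le0$. Lemma 1(c) now gives $\underline M\le u\le\overline M$. So $r<R$, and therefore $\mu(u)=0$.

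Lemma 1(a) bounds $\|u'\|_2$ independently of $m$. The equation then bounds $(Au')'$ in $L^1$, and hence $u'$ in $L^\infty$. For large $m$ the truncation is inactive, so $u$ solves (P). Using $-e(u)$ gives the second solution. ∎

## 5. Paths of invertible operators

From now on $n\ge2$. We show that a drift term lets the Morse index change by two without loss of invertibility.

Lemma 4 is a form of the von Neumann–Wigner non-crossing principle; compare Teytel [13]. Lemma 5 uses the sign-change idea of Longuet-Higgins [11]. We use standard perturbation theory for isolated eigenvalues [9].

Let $E$ be an eigenspace of a smooth symmetric triple, with orthonormal basis $e_1,\dots,e_m$, $m\ge2$. By unique continuation [2], each nonzero element of $E$ has a nowhere dense zero set. We claim that
$$\text{the map } W\mapsto\Big(\int We_\alpha e_\beta\Big)_{\alpha,\beta},\quad W\in C_c^\infty(\Omega),\quad\text{has rank at least }m+1. \tag{4}$$

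The rank equals $\dim\operatorname{span}\{e_\alpha e_\beta\}$, and $e_1E$ has dimension $m$. If $e_2E\subset e_1E$, multiplication by $e_2/e_1$ would be a symmetric endomorphism of $E$. An eigenvector $v$ would satisfy $(e_2-\mu e_1)v=0$, contradicting unique continuation. This proves (4).

**Lemma 4.** *Let $(a_y,0,c_y)$ be a smooth family of smooth triples, defined near the closed unit ball $\mathbb D\subset\mathbb R^q$, $q\ge1$. Fix $j$. There are arbitrarily small $W\in C_c^\infty(\Omega)$ such that the $j$-th eigenvalue of $(a_y,0,c_y+W)$ has multiplicity at most $q$ for all $y\in\mathbb D$.*

*Proof.* The multiplicity is upper semicontinuous, so it has a maximum $m$ on $\mathbb D$, attained on a compact set $Z$. It suffices to lower this maximum by an arbitrarily small perturbation whenever $m>q$.

Let $y_0\in Z$. For $(y,W)$ near $(y_0,0)$, the Riesz projection gives a $C^1$ orthonormal frame for the cluster of $m$ eigenvalues. In this frame the operator is a symmetric matrix $S(y,W)$, with
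$$\partial_WS(y_0,0)W=-\Big(\int We_\alpha e_\beta\Big)_{\alpha,\beta}.$$
Multiplicity $m$ requires $S$ to be scalar. By (4), there is a linear map $\pi$ into $\mathbb R^m$ that kills scalar matrices and makes $\partial_W(\pi S)$ onto.

Cover $Z$ by finitely many such neighbourhoods. Choose one finite-dimensional space $Y\subset C_c^\infty$ on which all these derivatives are onto. For small $W\in Y$, the pairs $(y,W)$ of multiplicity at least $m$ lie in finitely many $C^1$ manifolds of dimension $q+\dim Y-m<\dim Y$. Their projections to $Y$ have measure zero. ∎

**Lemma 5.** *For each $j\ge2$ there is a smooth $c$ such that $-\Delta-c$ has $\lambda_{j-1}<0=\lambda_j=\lambda_{j+1}<\lambda_{j+2}$.*

*Proof.* Take $j$ disjoint closed balls of a small radius $r$ in Ω, with centres $x_l(\theta)$. Two of the centres are
$$x_{1,2}(\theta)=x_*\pm2r\big(\cos\tfrac\theta2,\sin\tfrac\theta2,0,\dots,0\big),$$
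and the others are fixed. Let $\eta_{l,\theta}$ be the positive normalized first Dirichlet eigenfunctions of these balls, with common eigenvalue $\mu$.

Take a smooth $\psi\ge0$ vanishing exactly on $\{|x|\le r\}$, and put $c_\theta=-\Lambda\prod_l\psi(x-x_l(\theta))$. This family is $2\pi$-periodic.

For large Λ and all $\theta$, every nonzero $u$ orthogonal to all the $\eta_{l,\theta}$ satisfies
$$\int\big(|\nabla u|^2-c_\theta u^2\big)>\mu\int u^2 .$$
Otherwise, letting $\Lambda\to\infty$ would give a normalized function supported in the balls, orthogonal to their first eigenfunctions, with Dirichlet energy at most $\mu$. This is impossible.

Hence $\lambda_j\le\mu<\lambda_{j+1}$. Moreover, $u\mapsto(\int u\,\eta_{l,\theta})_l$ is an isomorphism from the span of the first $j$ eigenfunctions onto $\mathbb R^j$. After one turn, two coordinates are exchanged. So these spans form a non-orientable bundle over the circle.

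Extend $c_\theta$ to a smooth family on the disc, and apply Lemma 4 with $q=2$. For small $W$ the boundary bundle is still non-orientable, so it cannot extend over the disc. Therefore $\lambda_j=\lambda_{j+1}$ at some point, where the multiplicity is exactly two. Add a constant to make this eigenvalue zero. ∎

**Lemma 6.** *Every regular symmetric triple of odd Morse index can be joined to one of Morse index $1$ by a polygonal path of regular triples, with all vertices after the first smooth.*

*Proof.* By stability, a first segment takes us to a smooth symmetric triple of the same Morse index. Regularity is an open condition, so it suffices to find continuous paths of smooth regular triples and then inscribe polygons.

*Joining two smooth symmetric triples of the same Morse index $j\ge1$.* Apply Lemma 4 with $q=1$ to the segment between them. Take $W$ so small that switching it on keeps both ends regular. Along the perturbed segment, $\lambda_j<\lambda_{j+1}$. Add to the potential a constant $\sigma(y)\in(\lambda_j,\lambda_{j+1})$ that is continuous in $y$ and zero at the ends. The resulting path is regular.

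*Joining Morse index $j-1$ to $j+1$, for $j\ge2$.* Take $L$ from Lemma 5, with orthonormal kernel basis $e_1,e_2$. The field $J=e_1\nabla e_2-e_2\nabla e_1$ is not identically zero, since otherwise $e_2/e_1$ would be locally constant. Put $b=\chi J$, where $0\le\chi\in C_c^\infty$ and $\chi J\ne0$. Then
$$\int(e_1\,b\cdot\nabla e_2-e_2\,b\cdot\nabla e_1)=\int\chi|J|^2>0 .$$
By (4), we can choose $W$ so that the matrix Γ of $b\cdot\nabla-W$ on $\ker L$ is antisymmetric. It is nonzero by the last inequality. Consider
$$L+\varepsilon\big(\cos\theta+\sin\theta\,(b\cdot\nabla-W)\big),\qquad0\le\theta\le\pi .$$
These operators are regular for small $\varepsilon>0$. Otherwise, Lemma 2 and testing with $e_1,e_2$ would give $0\ne z\in\ker L$ with $(\cos\theta\,I+\sin\theta\,\Gamma)z=0$, although this matrix is invertible. The endpoints $L+\varepsilon$ and $L-\varepsilon$ have Morse indices $j-1$ and $j+1$.

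Alternating the two constructions proves the lemma. ∎

## 6. Proof of Theorem C

We let the coefficients run through a regular path very slowly as $|u|$ grows. We then produce the drift within the class (P) by fast oscillations in $u$, and finally add absorption.

**Step 0: the path.** Let $p_0=(a_0,0,c_0)$ and $E=\ker L_{p_0}$. If $E=0$, the Morse index is odd by hypothesis, and we put $V=0$.

Otherwise, the elements of $E$ are continuous in Ω, so we can choose points $x_1,\dots,x_m$ at which evaluation is an isomorphism $E\to\mathbb R^m$. Let $V$ be a sum of narrow bumps at these points, with signs of our choice. Then the form $\int Vzv$ is nondegenerate on $E$, with any prescribed signature. By first-order perturbation theory, we can choose the signs and rescale $V$ so that $(a_0,0,c_0+tV)$ is regular with odd Morse index for $0<t\le\frac12$.

Continue with Lemma 6, parametrizing the polygon smoothly and so that it is constant near each vertex. We obtain $p_t=(a_t,b_t,c_t)$, $0\le t\le1$, such that:

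1. $p_t=(a_0,0,c_0+tV)$ for $t\le\frac12$;
2. $p_t$ is regular for $t>0$;
3. $p_1$ is symmetric with Morse index $1$.

Replace $p_t$ by $\chi p_t+(1-\chi)p_0$. Here $\chi\in C_c^\infty(\Omega;[0,1])$ equals $1$ on $\operatorname{supp}V$ and outside a set of small measure. By stability, properties 1–3 persist. Now $p_t$ is independent of $t$ outside a compact set $K\subset\Omega$.

In Steps 1–3, given nonzero solutions $u_i$, we write $\tau_i=\|u_i\|_2$ and $z_i=u_i/\tau_i$. We pass to subsequences freely and let $z$ be the limit from Lemma 2.

**Step 1: slow variation.** For $\gamma>0$ put
$$(a,b,c)(x,s)=p_{t(s)}(x),\qquad t(s)=\min\{|s|^\gamma,1\}.$$
*For small $\gamma$, the equation*
$$-\operatorname{div}(a(x,u)\nabla u)+b(x,u)\cdot\nabla u=c(x,u)u \tag{5}$$
*has no nonzero solution.*

Suppose $u_i\ne0$ solve (5) with $\gamma_i\to0$, and let $\min\{\tau_i^{\gamma_i},1\}\to t_*$. On $\{z\ne0\}$ we have $|z_i|^{\gamma_i}\to1$, so $t(u_i)\to t_*$. By Lemma 2, $L_{p_{t_*}}z=0$. Thus $t_*=0$ and $z\in E$.

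Since $(z_i)$ is bounded in $L^\infty$, eventually $t(u_i)\le\frac12$ everywhere. Hence
$$L_{p_0}z_i=\tau_i^{\gamma_i}V|z_i|^{\gamma_i}z_i .$$
Testing with $v\in E$ gives $\int V|z_i|^{\gamma_i}z_iv=0$. In the limit, $\int Vzv=0$ for all $v\in E$. So $z=0$, a contradiction. Fix such a $\gamma$.

**Step 2: fast oscillation.** The field $b=(b^1,\dots,b^n)$ vanishes unless $x\in K$ and $s_0\le|s|\le1$, where $s_0=2^{-1/\gamma}$. Choose:

* a smooth even $\eta(s)$, equal to $1$ for $s_0\le|s|\le1$ and supported in $s_0/2\le|s|\le2$;
* functions $X_l\in C_c^\infty(\Omega)$, equal to the $l$-th coordinate near $K$ and supported in a compact set $K'$, with $K\subset K'\subset\Omega$;
* a constant Λ with $\frac2\Lambda\sum_l|b^l|\le\frac a2$.

Define
$$P_\varepsilon=a+\frac2\Lambda\sum_{l=1}^nb^l\cos\frac{ls}\varepsilon,\qquad h_\varepsilon=\Lambda\,\eta(s)\sum_{l=1}^nX_l(x)\cos\frac{ls}\varepsilon .$$
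The coefficients $(P_\varepsilon,P_\varepsilon\nabla_xh_\varepsilon,c)$ are bounded and elliptic, uniformly in $\varepsilon$. They equal $(a,b,c)$ for $|s|\le s_0/2$. They equal $p_1$ if $|s|\ge2$ or $x\notin K'$.

By the product formula for cosines, $P_\varepsilon-a$ and $P_\varepsilon\nabla_xh_\varepsilon-b$ are finite sums of terms $\psi(x,s)\cos(ls/\varepsilon)$. Here $1\le l\le2n$, and each $\psi$ is a bounded Carathéodory function independent of $\varepsilon$.

*For small $\varepsilon$, the equation*
$$-\operatorname{div}(P_\varepsilon(x,u)\nabla u)+(P_\varepsilon\nabla_xh_\varepsilon)(x,u)\cdot\nabla u=c(x,u)u \tag{6}$$
*has no nonzero solution.*

Suppose $u_i\ne0$ solve (6) with $\varepsilon_i\to0$, and let $\tau_i\to\tau\in[0,\infty]$.

* If $\tau=0$, then $\|u_i\|_\infty\to0$. So $u_i$ eventually solves (5), which is impossible.
* If $\tau=\infty$, then $|u_i|\to\infty$ on $\{z\ne0\}$. Lemma 2 gives $L_{p_1}z=0$, which is impossible.
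* If $0<\tau<\infty$, then $u_i\rightharpoonup u=\tau z\ne0$. We have
$$\cos(lu_i/\varepsilon_i)\nabla u_i=\nabla\Big(\frac{\varepsilon_i}l\sin(lu_i/\varepsilon_i)\Big)\rightharpoonup0\quad\text{in }L^2,$$
while $\psi(x,u_i)\to\psi(x,u)$ boundedly a.e. So the oscillating terms disappear in the limit, and $u$ solves (5). This is again impossible.

Fix such an $\varepsilon$ and write $P,h$.

**Step 3: absorption.** Take a smooth $\omega$ as in Lemma 3, with $s_1=2$. For $\kappa>0$ consider
$$-\operatorname{div}(P(x,u)\nabla u)+(P\nabla_xh)(x,u)\cdot\nabla u=(c(x,u)-\kappa\omega(u))u . \tag{7}$$
Choose $M_\kappa>2$ with $\kappa\omega(M_\kappa)=\|c\|_\infty+1$. Testing with $(\pm u-M_\kappa)^+$ gives $|u|\le M_\kappa$. So $\kappa\omega(u)$ is bounded uniformly in $\kappa$, and Lemma 2 applies.

By Lemma 3, the equation $L_{p_1}u+\kappa\omega(u)u=0$ has exactly two nonzero solutions, $\pm U_\kappa$. We claim that *for small $\kappa$, every nonzero solution of (7) is $\pm U_\kappa$.*

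Let $u_i\ne0$ solve (7) with $\kappa_i\to0$, and let $\tau_i\to\tau$. If $\tau=0$, then $u_i$ eventually solves (6). If $0<\tau<\infty$, then $\tau z$ solves (6). Both are impossible, so $\tau=\infty$.

Lemma 2 now gives $(L_{p_1}+q)z=0$, where $q\ge0$ is a weak-star limit of $\kappa_i\omega(u_i)$. The second eigenvalue of $L_{p_1}+q$ is positive. So $z$ is a first eigenfunction and has no zero in Ω.

By locally uniform convergence, $|u_i|>2$ on $K'$ for large $i$. Therefore $u_i$ solves $L_{p_1}u+\kappa_i\omega(u)u=0$ in all of Ω. This proves the claim. Fix such a $\kappa$.

**Step 4: equation (7) is of the form (P).** The map $v\mapsto e^{-h(x,u)}v$ is a bijection of $H^1_0\cap L^\infty$. When we test (7) with $e^{-h(x,u)}v$, the terms containing $\nabla_xh$ cancel. So (7) is equivalent to (P) with
$$A=e^{-h}P,\qquad B=-e^{-h}P\,\partial_sh,\qquad g=e^{-h}(c-\kappa\omega(s))s .$$
These functions satisfy (h1), (h3), and (h2) with $\pm M_\kappa$. Their linearization is $(a_0,c_0)$.

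Since $\lambda_1<0$, Theorem A gives a positive and a negative solution. By Step 3 they are $\pm U_\kappa$, and there is no other nonzero solution.

If $a_0,c_0$ are smooth and $E=0$, then $p_t(x)$ is smooth and is constant in $t$ near $0$ and $1$. So $A,B,g$ are smooth. ∎

## 7. Proof of Theorem D

Take $L=-\Delta-c$ from Lemma 5, with $\lambda_1<0=\lambda_2=\lambda_3<\lambda_4$, and put $E=\ker L$. Choose a basis $e_1,e_2$ of $E$ that maximizes the determinant subject to $\|e_1\|_4=\|e_2\|_4=1$. Then $\int e_1^3e_2=\int e_1e_2^3=0$. We use this basis to identify $E$ with $\mathbb R^2$.

For $w=(V,W,Y)\in C_c^\infty(\Omega)^3$ define
$$N_w(y)=y^3+Vy+Wy^2+Y|\nabla y|^2,\qquad F_w(\zeta)=\Big(\int N_w(\zeta)e_\alpha\Big)_{\alpha=1,2}\quad(\zeta\in E).$$
Then $F_w=\Phi+S+Q$, where $S$ is linear and symmetric, $Q$ is homogeneous quadratic, and
$$\Phi(\zeta)=(\zeta_1^3+m\zeta_1\zeta_2^2,\ \zeta_2^3+m\zeta_1^2\zeta_2),\qquad m=3\int e_1^2e_2^2>0 .$$

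**Step 1: every pair $(S,Q)$ occurs.** A nonzero binary form vanishes only within finitely many lines. So by unique continuation, the monomials in $e_1,e_2$ of any fixed degree are linearly independent. Hence $V$ produces every $S$, and $W$ produces every curl-free $Q$.

The curl of the term produced by $Y$ is the linear form
$$\zeta\mapsto2\int Y\,\nabla\zeta\cdot(e_2\nabla e_1-e_1\nabla e_2).$$
We must show that all linear forms arise. If not, some $\zeta\ne0$ is annihilated by all of them. Complete $\zeta$ to a basis $\zeta,\xi$ of $E$. Then $\xi|\nabla\zeta|^2=\zeta\nabla\zeta\cdot\nabla\xi$, so $|\xi||\nabla\zeta|\le|\zeta||\nabla\xi|$.

It follows that $\xi\min\{\zeta^\pm/\delta,1\}$ has gradient bounded by $2|\nabla\xi|$. Letting $\delta\to0$ gives $\xi\mathbf 1_{\{\pm\zeta>0\}}\in H^1_0$. Since $\zeta$ changes sign, these two functions and $\zeta^\pm$ span a four-dimensional space. The quadratic form of $L$ vanishes on this space, contradicting $\lambda_4>0$.

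**Step 2: a planar model.** With $z=\zeta-(1,0)$, put
$$F(\zeta)=\Phi(z)+\big(z_1^2-z_2^2,\ (m+1)z_1z_2\big).$$
Then $F(0)=0$ and $DF(0)=\operatorname{diag}(1,-1)$. So $F$ has the form $\Phi+S+Q$.

Its only zeros are $\zeta=0$ and $\zeta=(1,0)$. This is clear when $z_2=0$. If $z_2\ne0$, the second equation gives $z_2^2=-z_1(m+1+mz_1)$, so $z_1<0$. The first component is $z_1^2(1+z_1)+z_2^2(mz_1-1)$. It is negative if $z_1\le-1$. It is also negative if $-1<z_1<0$, because then $z_2^2>z_1^2$.

Restrict $w$ to a finite-dimensional space on which $w\mapsto(S,Q)$ is bijective. Let $F_{w_0}=F$, and let the compact set $K\subset\Omega$ contain all the supports. The affine map
$$w\mapsto(F_w(1,0),DF_w(1,0))\in\mathbb R^6 \tag{8}$$
is onto. Indeed, writing $Q$ as a symmetric bilinear map, its linear part is
$$\big(Se_1+Q(e_1,e_1),\ Se_1+2Q(e_1,e_1),\ Se_2+2Q(e_1,e_2)\big).$$

**Step 3: the equation.** By Lemma 3, the solutions of $Lu+u^3=0$ are $0$ and $\pm U$, with $U>0$. Take a smooth $\chi$ equal to $1$ near $0$ and supported in $\{|s|<\min_KU\}$. Consider
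$$Lu+u^3+\chi(u)\big(\varepsilon^2Vu+\varepsilon Wu^2+\varepsilon Y|\nabla u|^2\big)=0 . \tag{9}$$
This is a smooth problem (P) with $A=1$ that satisfies (h1)–(h3), and $\pm U$ solve it.

Let $X\subset H^1_0$ be the Banach space with norm $\|\nabla y\|_2+\|y\|_\infty+\|\nabla y\|_{L^\infty(K)}$. We claim that *there is $C_*$ such that, for small $\varepsilon>0$ and $|w-w_0|\le1$, every solution other than $\pm U$ satisfies $\|u\|_X\le C_*\varepsilon$.*

Solutions are uniformly bounded in $L^\infty$ by the maximum principle and in $H^1_0$ by Lemma 1. They are also bounded in $C^{1,\alpha}_{\rm loc}$, by the interior estimates for bounded solutions of $|\Delta u|\le C(1+|\nabla u|^2)$ [10, Ch. 4]. So as $\varepsilon\to0$, subsequences converge locally uniformly to $0$ or $\pm U$.

If the limit is $\pm U$, then eventually $\chi(u)=0$ on $K$, and so $u=\pm U$.

If the limit is $0$, regard (9) as a linear equation with bounded coefficients. With $\tau=\|u\|_2>0$, linear estimates give $\|u\|_X\le C\tau$, and Lemma 2 gives $u/\tau\to\zeta\in E\setminus\{0\}$. Testing with $\zeta$ yields $\tau^3\le C(\varepsilon^2\tau+\varepsilon\tau^2)$. So $\tau=O(\varepsilon)$, which proves the claim.

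**Step 4: reduction.** For these small solutions, put $u=\varepsilon y$. Equation (9) becomes $Ly+\varepsilon^2N_w(y)=0$.

Let Π be the orthogonal projection onto $E$, and write $y=\zeta+\psi$ with $\zeta=\Pi y$. The map $N_w:X\to L^\infty$ is a continuous polynomial, and $L^{-1}(I-\Pi):L^\infty\to X$ is bounded. So, for $\zeta$ in a fixed large disc and small $\varepsilon$, the equation
$$\psi=-\varepsilon^2L^{-1}(I-\Pi)N_w(\zeta+\psi)$$
has a unique small solution, smooth in $(\zeta,\varepsilon,w)$. The solutions of (9) other than $\pm U$ therefore correspond bijectively to the zeros in this disc of
$$F_{\varepsilon,w}(\zeta)=\Big(\int N_w(\zeta+\psi)e_\alpha\Big)_{\alpha=1,2}.$$
Here $F_{0,w}=F_w$ and $F_{\varepsilon,w}(0)=0$.

Since (8) is onto, the implicit function theorem gives $w(\varepsilon)\to w_0$ such that $F_{\varepsilon,w(\varepsilon)}$ and its derivative vanish at $(1,0)$. These maps converge to $F$ in $C^3$ on the disc. The zero of $F$ at the origin is nondegenerate, and the quadratic part of $F$ at $(1,0)$ has no nonzero root. Hence, for small $\varepsilon$, the only zeros of $F_{\varepsilon,w(\varepsilon)}$ are $0$ and $(1,0)$. Thus (9) has exactly three nontrivial solutions.

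Finally, the linearization of (9) is $L+\varepsilon^2V$. The form $\int Vzv$ on $E$ is close to $\operatorname{diag}(1,-1)$, so $\lambda_2<0<\lambda_3$ for small $\varepsilon$. ∎
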